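\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{Simultaneously optimal solutions characterize isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isotonic regression has solutions that do not depend on the choice of a consistent loss function. Jordan, M\"uhlemann and Ziegel proved this for mixtures of elementary losses, and showed by an example that it fails for unimodal regression. We determine all classes of regression functions with this property, for a family of functionals that includes means, quantiles and expectiles.

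A class contains, for every data set, a function that is optimal for all consistent losses if and only if, on every finite set of covariate values, it is defined by order restrictions and pointwise bounds. No regularity is required of the class or of the losses. Moreover, two losses suffice to force this structure, provided that their mixing measures have a strictly monotone density ratio. Squared error and Poisson deviance are an example. For the mean, this condition on the two losses is also necessary, and we give corresponding results for fixed designs and multivariate responses.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider observations $(z_1,y_1),\dots,(z_n,y_n)$ and a class $G$ of real-valued functions of the covariate. To estimate a conditional functional $T$, such as the mean or a quantile, one minimizes
\begin{equation}\label{eq:criterion}
\sum_{i=1}^n L(g(z_i),y_i)
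\end{equation}
over $g\in G$, where the loss function $L$ is consistent for $T$ \citep{Gneiting2011}. There are many such losses, and they usually lead to different fits.

Isotonic regression is an exception. If $G$ consists of all increasing functions, the least squares fit minimizes \eqref{eq:criterion} for every Bregman loss \citep[Theorem 1.10]{Barlow1972}. \citet{Jordan2019} extended this to set-valued functionals with an increasing and left-continuous identification function $V$. For any partial order, their min-max solutions are optimal for the class $\mathcal S$ of all mixtures of the elementary losses
\[
S_\eta(x,y)=(\one\{\eta\le x\}-\one\{\eta\le y\})V(\eta,y),\qquad \eta\in\R .
\]
They also gave four observations for which unimodal regression of the mean has no simultaneously optimal solution. This leaves open for which classes $G$ their result is true.

In this paper, we answer that question. We consider identifiable functionals that take values in an interval and attain each of its points as a unique value. This covers all functionals in Table 1 of \citet{Jordan2019}. Theorem \ref{thm:main} states that, for an arbitrary class $G$, three properties are equivalent. The first is that for all data some member of $G$ is optimal for \emph{every} consistent loss. The second is that for all data some member of $G$ is optimal for \emph{two} given losses in $\mathcal S$, whose mixing measures are atomless, have full support, and have a strictly monotone density ratio. The third is that on every finite set of covariate values, $G$ is defined by inequalities of the form
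\begin{equation}\label{eq:constraints}
g(z)\le g(z')\qquad\text{and}\qquad a(z)\le g(z)\le b(z).
\end{equation}
For example, if least squares and Poisson maximum likelihood always have a common solution in a class of positive functions, then fitting that class is a bounded isotonic regression. We do not assume that $G$ is closed, convex, or described by a family of admissible superlevel sets.

Section \ref{sec:minmax} shows that constraints of the form \eqref{eq:constraints} are sufficient. Compared with \citet{Jordan2019}, the loss need not belong to $\mathcal S$, the identification function need not be increasing, and bounds are allowed. This part combines their threshold decomposition with classical ideas. Bounds and partial orders were treated together by \citet{vanEeden1957} for unimodal likelihoods, and \citet{RobertsonWright1980} gave min-max formulas for functionals with the Cauchy mean value property. The converse, proved in Section \ref{sec:general}, is our main contribution. In Section \ref{sec:limits}, we show that the attainment condition on $T$ cannot be dropped, and that for the mean the condition on the two losses is exact. We also determine the fixed designs for which the characterization remains true for the mean, and show that for multivariate means only equality constraints are possible.

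Simultaneous optimality has been carried over to conditional distributions \citep{Henzi2021} and to $\sigma$-lattices \citep{ArnoldZiegel2023}, whereas it can fail for a functional paired with its Bayes risk \citep{MuhlemannZiegel2021}. Min-max formulas for convex losses are given by \citet{MoschingDumbgen2020} and \citet{ChatterjeeGhoshal2026}. \citet{Baraud2026} shows that least squares agrees with a test-based estimator for isotonic but not for unimodal regression. To our knowledge, necessity of \eqref{eq:constraints} has not been proved before, even for the mean and the full Bregman class. The closest converse we know is that of \citet{SchootUiterkamp2022}, who characterizes submodular base polyhedra by the existence of least majorized elements. That result concerns a different family of objective functions and leads to different sets.

\section{Functionals and consistent loss functions}\label{sec:func}

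Let $I\subseteq\R$ be a nondegenerate interval with closure $\bar I$ in $[-\infty,\infty]$, and let $\Y$ be any set of outcomes. Measures on $\Y$ are nonnegative and have finite support. We write $V(x,P)=\int V(x,y)\diff P(y)$, and likewise for loss functions. Increasing means nondecreasing.

\begin{definition}\label{def:V}
We call $V\colon I\times\Y\to\R$ an \emph{identification function} if every $V(\cdot,y)$ is measurable and bounded on compact sets, and $\operatorname{sign}V(\cdot,P)$ is increasing for every $P$. The induced functional is $T(P)=[T_P^-,T_P^+]$, where
\[
T_P^-=\sup\{\eta:V(\eta,P)<0\},\qquad T_P^+=\inf\{\eta:V(\eta,P)>0\},
\]
with supremum and infimum taken in $\bar I$.
\end{definition}

Thus $V(\cdot,P)$ is negative to the left of $T(P)$, zero in its interior, and positive to its right. In particular, $V(\eta,P)=0$ implies $\eta\in T(P)$. The sign condition is a set-valued form of orientation in the sense of \citet{Steinwart2014}. Throughout, we assume the following.
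\begin{enumerate}[label=(A\arabic*)]
\item $T(P)\subseteq I$ for all $P\ne0$.
\item For every $x\in I$ there is a measure $Q_x$ with $T(Q_x)=\{x\}$.
\end{enumerate}
For means, quantiles, expectiles, and $\ell_p$ and Huber minimizers, take $\Y=I$ and $Q_x=\delta_x$. For the second moment or a nonconstant ratio of expectations, let $I$ be the range of $T$.

\begin{lemma}\label{lem:cauchy}
For $P,Q\neq0$, the value $T^-_{P+Q}$ lies between $T^-_P$ and $T^-_Q$. The same holds for $T^+$.
\end{lemma}
\begin{proof}
We have $V(\eta,P+Q)<0$ if $\eta$ is smaller than both $T_P^-$ and $T_Q^-$, and $V(\eta,P+Q)\ge0$ if it is larger than both. The case of $T^+$ is symmetric.
\end{proof}

A function $L\colon I\times\Y\to\R$ is a \emph{consistent} loss if $L(t,P)\le L(x,P)$ for all $P\ne0$, $t\in T(P)$ and $x\in I$. It is \emph{strictly consistent} if the inequality is strict whenever $x\notin T(P)$. We do not require measurability. The next lemma adapts a known argument for order sensitivity; see \citet{Nau1985} and \citet{BelliniBignozzi2015}.

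\begin{lemma}\label{lem:order}
Let $L$ be consistent, $P\ne0$ and $t\in T(P)$. Let $x,x'\in I$ satisfy $t\le x<x'$ or $x'<x\le t$. Then $L(x,P)\le L(x',P)$, with equality if $x'\in T(P)$. If $L$ is strictly consistent, equality holds only in that case.
\end{lemma}
\begin{proof}
For $x\in T(P)$, this follows from the definitions. If $x\notin T(P)$, then $x'\notin T(P)$, and the numbers $V(x,P)$ and $V(x,Q_{x'})$ are nonzero with opposite signs. Choose $\lambda>0$ with $V(x,P+\lambda Q_{x'})=0$. Then $x\in T(P+\lambda Q_{x'})$, so
\[
L(x',P)-L(x,P)\ge\lambda\bigl(L(x,Q_{x'})-L(x',Q_{x'})\bigr)\ge0 .
\]
The last inequality is strict if $L$ is strictly consistent.
\end{proof}

By a \emph{mixing measure} we mean an atomless Borel measure $H$ on $I$ that is finite on compact sets and positive on nondegenerate intervals. For a fixed $x_0\in I$, let
\[
L_H(x,y)=\int_{x_0}^x V(\eta,y)\diff H(\eta).
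\]
When $\Y=I$, this differs from $\int S_\eta(x,y)\diff H(\eta)$ by a function of $y$; such mixtures were studied by \citet{Ehm2016}. For $P\neq 0$, the function $L_H(\cdot,P)$ is continuous, strictly decreasing to the left of $T(P)$, constant on $T(P)$, and strictly increasing to its right. Hence $L_H$ is strictly consistent. Moreover, $L_H(\cdot,P)$ extends to a continuous function $\bar I\to(-\infty,\infty]$, which is additive and positively homogeneous in $P$.

\begin{definition}
Losses $L=L_H$ and $\tilde L=L_{\tilde H}$ form a \emph{tilted pair} if $\mathrm d\tilde H=\rho\diff H$, where $\rho$ is positive and strictly increasing on the interior of $I$.
\end{definition}

Every functional has a tilted pair, given by Lebesgue measure and $\rho=\exp$. Table \ref{tab:pairs} lists some familiar cases.

\begin{table}[ht]
\centering
\caption{\textbf{Tilted pairs.} Losses are identified up to positive factors and additive functions of $y$.}\label{tab:pairs}
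\vspace{0.1cm}
\small
\begin{tabular}{lllll}
\toprule
Functional & $I$ & $L$ & $\tilde L$ & $\rho(\eta)$\\
\midrule
Mean & $\R$ & squared error & exponential Bregman & $e^\eta$\\
Mean & $(0,\infty)$ & Poisson deviance & squared error & $\eta$\\
Mean & $(0,\infty)$ & QLIKE & squared error & $\eta^2$\\
Quantile & $(0,\infty)$ & pinball on the log scale & pinball & $\eta$\\
\bottomrule
\end{tabular}
\end{table}

\section{Results for bounded isotonic classes}\label{sec:minmax}

Let $\Z$ be a set of covariate values. A \emph{data set} is a nonnegative measure $P$ on $\Z\times\Y$ with finite support. For $A\subseteq\Z$, let $P_A=P(A\times\cdot\,)$ and $T_A^\pm=T^\pm_{P_A}$, and abbreviate $P_z=P_{\{z\}}$. The \emph{risk} of $g\colon\Z\to I$ under a loss $L$ is
\[
R_P(g)=\sum_z L(g(z),P_z).
\]

\begin{definition}
A \emph{bounded isotonic class} is a nonempty set of the form
\[
K=\{g\colon\Z\to I \;:\; a\le g\le b,\ \ g(z)\le g(z')\text{ whenever }z\preceq z'\},
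\]
where $a,b\colon\Z\to\bar I$, and $\preceq$ is a preorder, that is, a reflexive and transitive relation.
\end{definition}

In this section, $\Z$ is finite and $P_z\ne0$ for all $z$. We replace $a$ and $b$ by the pointwise infimum and supremum of $K$, which are increasing. For nonempty $A\subseteq\Z$, define
\[
\tau^\pm(A)=\max\Bigl\{\max_A a,\ \min\bigl\{T_A^\pm,\ \min_A b\bigr\}\Bigr\}\in I .
\]
Then $\tau^\pm(A)\ge c$ if and only if either $\max_A a\ge c$, or both $T_A^\pm\ge c$ and $\min_Ab\ge c$. Together with Lemma \ref{lem:cauchy}, this shows for disjoint nonempty $A,B$ that
\begin{equation}\label{eq:cauchy}
\min\{\tau^\pm(A),\tau^\pm(B)\}\le\tau^\pm(A\cup B)\le\max\{\tau^\pm(A),\tau^\pm(B)\}.
\end{equation}
With $U$ and $W$ ranging over the upper sets of $\preceq$, let
\begin{equation}\label{eq:maxmin}
g^\pm(z)=\max_{W\ni z}\ \min_{U\subsetneq W}\ \tau^\pm(W\setminus U).
\end{equation}

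\begin{lemma}\label{lem:level}
We have $g^\pm\in K$. Moreover, for $c\in\R$, $U_c=\{g^\pm\ge c\}$ and every upper set $U$,
\[
\tau^\pm(U_c\setminus U)\ge c\qquad\text{and}\qquad\tau^\pm(U\setminus U_c)<c,
\]
whenever the respective set is nonempty.
\end{lemma}
\begin{proof}
Write $\tau=\tau^\pm$. Call an upper set $W$ \emph{high} if $\tau(W\setminus U)\ge c$ for all upper sets $U$ with $W\setminus U\ne\emptyset$. By \eqref{eq:maxmin}, $U_c$ is the union of all high sets. The union of two high sets is high by \eqref{eq:cauchy}, since $(W_1\cup W_2)\setminus U$ is the disjoint union of $W_1\setminus U$ and $W_2\setminus(W_1\cup U)$. Hence $U_c$ is high, which is the first inequality.

If the second inequality fails, choose a minimal upper set $W\supsetneq U_c$ with $\tau(W\setminus U_c)\ge c$. For $U_c\subsetneq U\subsetneq W$, minimality gives $\tau(U\setminus U_c)<c$, so $\tau(W\setminus U)\ge c$ by \eqref{eq:cauchy}. For an arbitrary upper set $U$, the set $W\setminus U$ is the disjoint union of $U_c\setminus U$ and $W\setminus(U_c\cup(U\cap W))$. Each of these is empty or has $\tau\ge c$. Thus $W$ is high, a contradiction.

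All $U_c$ are upper sets, so $g^\pm$ is increasing. For each $c$ the set $\{a\ge c\}$ is high, so $g^\pm\ge a$. If $A=U_c\setminus\{b\ge c\}$ were nonempty, then $a\le b<c$ on $A$ would give $\tau(A)<c$, contrary to the first inequality. Hence $g^\pm\le b$.
\end{proof}

\begin{proposition}\label{prop:direct}
The functions $g^-$ and $g^+$ minimize the risk over $K$ for every consistent loss. If $g\in K$ minimizes the risk for one strictly consistent loss, then it does so for every consistent loss, and $g^-\le g\le g^+$.
\end{proposition}
\begin{proof}
Let $\hat g=g^\pm$ and $g\in K$, and let $c_0<\dots<c_m$ be the values taken by either function. Put $A_k=\{g<c_k\le\hat g\}$ and $B_k=\{\hat g<c_k\le g\}$. Telescoping gives
\begin{align*}
R_P(g)-R_P(\hat g)={}&\sum_{k=1}^m\bigl(L(c_{k-1},P_{A_k})-L(c_k,P_{A_k})\bigr)\\
&+\sum_{k=1}^m\bigl(L(c_k,P_{B_k})-L(c_{k-1},P_{B_k})\bigr).
\end{align*}
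Only nonempty sets contribute. Lemma \ref{lem:level} gives $\tau^\pm(A_k)\ge c_k$. As $a\le g<c_k$ on $A_k$, we obtain $T^\pm_{A_k}\ge c_k$. Next, $B_k=\{g\ge c_k\}\setminus U_c$ for all $c\in(c_{k-1},c_k]$, so $\tau^\pm(B_k)\le c_{k-1}$. As $b\ge g\ge c_k$ on $B_k$, we obtain $T^\pm_{B_k}\le c_{k-1}$. By Lemma \ref{lem:order}, every summand is nonnegative.

If all summands vanish for a strictly consistent loss, the same lemma gives $c_{k-1}\in T(P_{A_k})$ and $c_k\in T(P_{B_k})$. They then vanish for every consistent loss. For $\hat g=g^+$, the relations $c_k\in T(P_{B_k})$ and $T^+_{B_k}\le c_{k-1}$ are incompatible, so all $B_k$ are empty and $g\le g^+$. Likewise, all $A_k$ are empty for $\hat g=g^-$.
\end{proof}

\section{Results for arbitrary classes}\label{sec:general}

Fix a tilted pair $L,\tilde L$. A tilde marks quantities computed from $\tilde L$.

\subsection{Common minimizers of two losses}

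For $\Z=\{1,\dots,n\}$, we write functions as vectors and data sets as $P=(P_1,\dots,P_n)$, allowing $P_i=0$. The losses need not be coercive, so we work on the compact space $\bar I^n$. There, $R_P$ and $\tilde R_P$ are continuous with values in $(-\infty,\infty]$.

\begin{definition}
For a nonempty compact set $C\subseteq\bar I^n$, let $M(C,P)$ be the set of points that minimize both $R_P$ and $\tilde R_P$ over $C$. We call $C$ \emph{concordant} if $M(C,P)\ne\emptyset$ for all $P$.
\end{definition}

Taking some $P_i=0$ shows that coordinate projections of concordant sets are concordant. The property also passes to sets of common minimizers.

\begin{lemma}\label{lem:face}
If $C$ is concordant and the minima of $R_P$ and $\tilde R_P$ over $C$ are finite, then $M=M(C,P)$ is concordant.
\end{lemma}
\begin{proof}
The set $M$ is compact and nonempty. Let $Q$ be a data set. If one of $R_Q,\tilde R_Q$ is identically infinite on $M$, any minimizer of the other is a common minimizer. Otherwise, choose $g^\varepsilon\in M(C,P+\varepsilon Q)$ for $\varepsilon>0$. Then
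\[
R_P(g^\varepsilon)+\varepsilon R_Q(g^\varepsilon)\le\min_CR_P+\varepsilon\min_MR_Q<\infty .
\]
Hence $R_Q(g^\varepsilon)\le\min_MR_Q$. Since $R_Q$ is bounded below, also $R_P(g^\varepsilon)\to\min_CR_P$ as $\varepsilon\downarrow0$. The same holds for $\tilde L$. Any accumulation point of $g^\varepsilon$ as $\varepsilon\downarrow0$ therefore lies in $M$ and minimizes both $R_Q$ and $\tilde R_Q$ there.
\end{proof}

\begin{lemma}\label{lem:gap}
If $C$ is concordant, then $\{g_i:g\in C\}\cap I$ is an interval, possibly empty, for every $i$.
\end{lemma}
\begin{proof}
Otherwise, by compactness, there are $s<t$ in $I$ such that $g_i$ takes the values $s$ and $t$ on $C$, but none in between. Fix $m\in(s,t)$. On $(s,t)$ we have $V(\cdot,Q_s)>0>V(\cdot,Q_t)$. We can therefore choose $N=Q_m+\lambda Q_s$ or $N=Q_m+\lambda Q_t$, with $\lambda\ge0$, such that $\int_s^tV(\eta,N)\diff H(\eta)=0$. In the first case $V(\cdot,N)>0$ on $(m,t)$, and in the second $V(\cdot,N)<0$ on $(s,m)$. Thus $V(\cdot,N)$ takes both signs on $(s,t)$, so $T(N)\subseteq(s,t)$. For $c\in T(N)$,
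\[
\int_s^tV(\eta,N)\diff\tilde H(\eta)=\int_s^tV(\eta,N)\bigl(\rho(\eta)-\rho(c)\bigr)\diff H(\eta)>0 .
\]
For small $\varepsilon>0$, the measure $P_i=N+\varepsilon Q_t$ consequently satisfies
\[
L(t,P_i)<L(s,P_i),\qquad\tilde L(t,P_i)>\tilde L(s,P_i).
\]
Again $V(\cdot,P_i)$ takes both signs on $(s,t)$, so $T(P_i)\subseteq(s,t)$. Put $P_j=0$ for $j\ne i$. Every minimizer of $R_P$ over $C$ has $g_i=t$, and every minimizer of $\tilde R_P$ has $g_i=s$. This contradicts concordance.
\end{proof}

The next lemma provides data that confine the minimizers to a given interval.

\begin{lemma}\label{lem:local}
Let $t_0<t$ be points of $I$. For all $u<t$ sufficiently close to $t$, there is a measure $B$ on $\Y$ with
\[
T(B)=\{u\},\qquad L(t,B)<L(t_0,B),\qquad\tilde L(t,B)<\tilde L(t_0,B).
\]
\end{lemma}
\begin{proof}
Fix $p\in(t_0,t)$. For $u\in(p,t)$, there is a unique $\beta_u>0$ such that $N_u=Q_t+\beta_uQ_p$ satisfies $V(u,N_u)=0$. If $u<u'<t$, then $V(u',N_u)\ge0$, so $\beta_{u'}\le\beta_u$. The function $V(\cdot,N_u)$ is at most $V(\cdot,Q_t)$ on $(t_0,p)$, at most zero on $[p,u]$, and at most $\beta_uV(\cdot,Q_p)$ on $(u,t)$. Hence
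\[
L(t,N_u)-L(t_0,N_u)\le\int_{t_0}^pV(\eta,Q_t)\diff H(\eta)+\beta_u\int_u^tV(\eta,Q_p)\diff H(\eta).
\]
The first term is a negative constant, and the second tends to zero as $u\uparrow t$. The same holds for $\tilde L$. Take $B=N_u+\varepsilon Q_u$ with $\varepsilon>0$ small.
\end{proof}

We come to the key step. Roughly speaking, one coordinate can restrict another only where the two are equal.

\begin{proposition}\label{prop:plane}
Let $C\subseteq\bar I^2$ be concordant, $(x,t)\in C\cap I^2$, and $t_0\in I\setminus\{t\}$. Suppose that for every $u\ne t$ in the closed interval between $t_0$ and $t$, we have $(x,u)\notin C$, but $(e,u)\in C$ for some $e\in I$. Then $x=t$.
\end{proposition}
\begin{proof}
Replacing $V(\eta,y)$ by $-V(-\eta,y)$ reflects the whole setting and interchanges the roles of $L$ and $\tilde L$. We may thus assume $t_0<t$. For $u\in(t_0,t)$ and $B$ as in Lemma \ref{lem:local}, put
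\[
f(s)=L(s,Q_x)-L(x,Q_x),\qquad h(s)=L(s,B)-L(u,B).
\]
These functions vanish at $x$ and $u$, respectively, and increase strictly as $s$ moves away from that point. For $\lambda>0$, let $M_\lambda=M(C,(\lambda Q_x,B))$. This is the set of common minimizers over $C$ of
\begin{equation}\label{eq:objectives}
\lambda f(g_1)+h(g_2)\qquad\text{and}\qquad\lambda\tilde f(g_1)+\tilde h(g_2).
\end{equation}
Comparison with $(x,t)$ shows that the two minima are at most $h(t)$ and $\tilde h(t)$.

\emph{Step 1: The point $(x,t)$ lies in the closure $N$ of $C\cap(\bar I\times[t_0,t))$.}
Suppose not. Then the compact set $N$ misses the line $g_1=x$, so there is $\kappa>0$ with $f(g_1)\ge\kappa$ on $N$. Fix $u$ and $B$ as above, and $(e,u)\in C$ with $e\in I$. Since $h(t_0)>h(t)$, every $g\in M_\lambda$ has $g_2\in(t_0,t]$, and $g_2=t$ forces $g_1=x$. Hence the sets
\[
\{\lambda>0:(x,t)\in M_\lambda\}\qquad\text{and}\qquad\{\lambda>0:M_\lambda\cap N\ne\emptyset\}
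\]
cover $(0,\infty)$. They are closed in $(0,\infty)$, because $N$ is compact and the functions in \eqref{eq:objectives} are jointly continuous in $\lambda$ and $g$. The first omits all $\lambda$ with $\lambda f(e)<h(t)$, and the second omits all $\lambda$ with $\lambda\kappa>h(t)$. By connectedness, they have a common element $\lambda$.

For this $\lambda$, the second coordinate takes on $M_\lambda$ both the value $t$ and a value in $(t_0,t)$. By Lemmas \ref{lem:face} and \ref{lem:gap}, $M_\lambda$ contains points $g$ with $g_2<t$ arbitrarily close to $t$. These lie in $N$, so
\[
\lambda\kappa\le\lambda f(g_1)=h(t)-h(g_2).
\]
The right-hand side tends to zero as $g_2\uparrow t$, a contradiction.

\emph{Step 2: Comparison of the two losses.}
Suppose that $x\ne t$, and fix $c$ strictly between them. By Step 1, we can choose $(e,u)\in C$ with $u\in(t_0,t)$ so close to $(x,t)$ that $e\in I$, $f(e)<f(c)$, the point $u$ lies strictly on the same side of $c$ as $t$, and Lemma \ref{lem:local} applies. Define $h$ and $M_\lambda$ using this $u$. Choose $g^\lambda\in M_\lambda$, and let
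\[
r(\lambda)=\min_{g\in C}\bigl(\lambda f(g_1)+h(g_2)\bigr)=\lambda f(g^\lambda_1)+h(g^\lambda_2).
\]
We have $0\le r(\lambda)\le\lambda f(e)$. Thus $r(\lambda)\to0$ as $\lambda\downarrow0$. Moreover, $f(g_1^\lambda)\le f(e)<f(c)$, so $g_1^\lambda$ lies on the same side of $c$ as $x$.

Since $r\le h(t)$, every accumulation point of $g^\lambda$ as $\lambda\to\infty$ has the form $(x,s)\in C$. By assumption, $s\ge t$ or $s<t_0$, and in both cases $h(s)\ge h(t)$. Hence $r(\lambda)\to h(t)$ as $\lambda\to\infty$.

The function $r$ is concave, and $r(\mu)\le r(\lambda)+(\mu-\lambda)f(g_1^\lambda)$ for all $\mu>0$. So $r$ is locally absolutely continuous with derivative $f(g_1^\lambda)$ almost everywhere. The same arguments apply to $\tilde L$, with the same points $g^\lambda$. We obtain
\begin{equation}\label{eq:envelope}
h(t)=\int_0^\infty f(g_1^\lambda)\diff\lambda,\qquad\tilde h(t)=\int_0^\infty\tilde f(g_1^\lambda)\diff\lambda .
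\end{equation}
Now $f(g_1^\lambda)$ is the $H$-integral of $|V(\cdot,Q_x)|$ over the interval between $x$ and $g_1^\lambda$, and $h(t)$ is the $H$-integral of the positive function $V(\cdot,B)$ over $(u,t)$. If $x<c<t$, strict monotonicity of $\rho$ gives
\[
\tilde f(g_1^\lambda)\le\rho(c)f(g_1^\lambda)\quad\text{for all }\lambda,\qquad\tilde h(t)>\rho(c)h(t).
\]
If $t<c<x$, both inequalities are reversed. Either case contradicts \eqref{eq:envelope}.
\end{proof}

\subsection{The characterization}

For a nonempty class $G$ of functions $\Z\to I$, let $a$ and $b$ be its pointwise infimum and supremum, and write $z\preceq z'$ if $g(z)\le g(z')$ for all $g\in G$. The resulting class $K(G)$ is the smallest bounded isotonic class containing $G$. We call it the \emph{hull} of $G$.

\begin{theorem}\label{thm:main}
Let $T$ be a functional as in Definition \ref{def:V} that satisfies \textup{(A1)} and \textup{(A2)}, and let $L,\tilde L$ be a tilted pair. For any set $\Z$ and any nonempty class $G$ of functions $\Z\to I$, the following are equivalent.
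\begin{enumerate}[label=\textup{(\alph*)}]
\item For every data set, some $g\in G$ minimizes the risk over $G$ for all consistent losses.
\item For every data set, some $g\in G$ minimizes the risk over $G$ for both $L$ and $\tilde L$.
\item The restriction of $G$ to every nonempty finite subset of $\Z$ is a bounded isotonic class.
\end{enumerate}
In this case, all strictly consistent losses have the same minimizers. On the covariate values with positive mass, the smallest and the largest minimizer are given by \eqref{eq:maxmin}.
\end{theorem}
\begin{proof}
Proposition \ref{prop:direct}, applied on the covariate values with positive mass, shows that (c) implies (a) and the final assertions. Clearly (a) implies (b).

Assume (b). This property passes to restrictions, so we may take $G\subseteq I^n$ and must show that $G$ equals $K=K(G)$. By continuity of the risks, the closure $\bar G$ in $\bar I^n$ is concordant. If $y\in\bar G\cap I^n$, then $y$ is the only minimizer over $\bar G$ for the data $(Q_{y_1},\dots,Q_{y_n})$, so $y\in G$ by (b). Thus $G=\bar G\cap I^n$.

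For $y\in I^n$ and $J\subseteq\{1,\dots,n\}$, consider the section
\[
\{g\in\bar G:g_k=y_k\text{ for all }k\in J\}.
\]
If it is nonempty, it equals $M(\bar G,P)$, where $P_k=Q_{y_k}$ for $k\in J$ and $P_k=0$ otherwise. It is then concordant by Lemma \ref{lem:face}. By Lemma \ref{lem:gap}, every axis-parallel line therefore meets $G$ in an interval that is closed relative to $I$. This settles the case $n=1$.

We proceed by induction on $n\ge2$. Each projection of $G$ onto $n-1$ coordinates equals its own hull, and so contains the corresponding projection of $K$. In other words,
\begin{equation}\label{eq:lines}
\text{every axis-parallel line through a point of $K$ meets $G$.}
\end{equation}
Suppose that $y\in K\setminus G$. Among the values that, substituted for $y_j$, give a point of $G$, let $t_j(y)$ be the one nearest to $y_j$. It exists by \eqref{eq:lines} and the preceding paragraph, and $t_j(y)\ne y_j$. We claim that
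\begin{equation}\label{eq:diagonal}
t_j(y)=y_i\qquad\text{for all }i\ne j .
\end{equation}
To see this, take the section of $\bar G$ through $y$ in which only the coordinates $i$ and $j$ vary, and project it onto these coordinates. The result is a concordant set $C\subseteq\bar I^2$ containing $(y_i,t_j(y))$. Let $u\ne t_j(y)$ lie in the closed interval between $y_j$ and $t_j(y)$. Substituting $u$ for $y_j$ gives a point outside $G$, which lies in $K$ because $K$ is convex. Hence $(y_i,u)\notin C$, and by \eqref{eq:lines} there is $e\in I$ with $(e,u)\in C$. Proposition \ref{prop:plane} yields \eqref{eq:diagonal}.

If $n\ge3$, then $y_1=t_3(y)=y_2$ and $y_1=t_2(y)\ne y_2$, a contradiction.

If $n=2$, then $y_1=t_2(y)\ne y_2$, and we may assume $y_1>y_2$. Let $\Omega=\{g\in K:g_1>g_2\}$. For any $p\in\Omega\setminus G$, equation \eqref{eq:diagonal} shows that the line $g_1=p_1$ meets $G$ only where $g_2\ge p_1$, and that the line $g_2=p_2$ meets $G$ only where $g_1\le p_2$. Thus a point of $\Omega\setminus G$ never shares an axis-parallel line with a point of $\Omega\cap G$. Since $y\in K$, the relation $1\preceq2$ fails, so there is $q\in\Omega\cap G$. As $(y_1-q_2)+(q_1-y_2)>0$, one of the points $(y_1,q_2)$ and $(q_1,y_2)$ has its first coordinate larger than its second. That point satisfies the bounds of $K$, and hence lies in $\Omega$. It shares a line with $y\notin G$ and a line with $q\in G$, a contradiction.
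\end{proof}

\begin{remark}
Under (c), every member of $K(G)$ agrees on each finite set with a member of $G$. If $G$ is closed in the product topology of $I^\Z$, then (c) simply says that $G=K(G)$.
\end{remark}

\begin{remark}
If one can take $Q_x=\delta_x$, it suffices to require (b) for empirical distributions, with repeated observations allowed. Indeed, the proof that $G=\bar G\cap I^n$ then uses unit weights only. Concordance of $\bar G$ follows by approximating the positive weights of a data set by rational numbers and taking an accumulation point of common minimizers.
\end{remark}

\begin{example}
Let $\Z=I=\R$. On three covariate values, the unimodal functions, the convex functions, the affine functions and the $1$-Lipschitz functions each form a proper subset of $\R^3$ with hull $\R^3$. For each of these classes, each functional and each tilted pair, there are therefore data on three covariate values for which the two losses have no common minimizer.
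\end{example}

\section{Limits of the characterization}\label{sec:limits}

\subsection{The assumptions on the functional and the losses}

Assumption (A2) is necessary for Theorem \ref{thm:main}. Suppose that (A1) holds and that $x\in I$ is never the unique value of $T$. On a single covariate value, the class $I\setminus\{x\}$ meets every $T(P)$. It satisfies (a), but not (c).

For the mean, tilted pairs are the only pairs of losses $L_H$ for which (b) implies (c). We do not determine all such pairs for other functionals.

\begin{proposition}
Let $\Y=I$ and $V(\eta,y)=\eta-y$. If $L_H$ and $L_{\tilde H}$ do not form a tilted pair in either order, then there are $s<t$ such that the class $\{s,t\}$, on a single covariate value, contains a common minimizer for every data set.
\end{proposition}
\begin{proof}
Let $m(s,t)$ and $\tilde m(s,t)$ be the barycenters of $H$ and $\tilde H$ on $[s,t]$. For a probability measure $P$ with mean $\mu$,
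\[
L_H(t,P)-L_H(s,P)=H([s,t])\,\bigl(m(s,t)-\mu\bigr).
\]
It therefore suffices to find $s<t$ with $m(s,t)=\tilde m(s,t)$. If there are none, continuity allows us to assume that $m<\tilde m$ throughout, after interchanging the measures if necessary.

Let $F(x)=\int_{x_0}^x\diff H$ and $\tilde F(x)=\int_{x_0}^x\diff\tilde H$. The function $\psi=\tilde F\circ F^{-1}$ is continuous and strictly increasing. If it is not strictly convex, there is an interval $[F(s),F(t)]$ on which it lies on or above its chord. Indeed, either it is affine on an interval, or it exceeds some chord, and we take the closure of a maximal subinterval on which it does so. On $[s,t]$, the normalized distribution function of $\tilde H$ is then at least that of $H$, which gives the contradiction $\tilde m(s,t)\le m(s,t)$. So $\psi$ is strictly convex. With $\psi'_+$ its right derivative, $\rho=\psi'_+\circ F$ is a density of $\tilde H$ with respect to $H$ that is positive and strictly increasing on the interior of $I$. This contradicts the assumption.
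\end{proof}

\subsection{Fixed designs}

Theorem \ref{thm:main} lets the distribution of the covariate vary. We now fix weights $w_1,\dots,w_n>0$ and consider the mean, with $I=\Y=\R$. Call $G\subseteq\R^n$ \emph{$w$-universal} if for every $y\in\R^n$ some $g\in G$ minimizes $\sum_iw_iL_H(g_i,y_i)$ over $G$ for all mixing measures $H$. Such a set is closed, since every point has a weighted least squares fit in it. Bounded isotonic classes are $w$-universal by Proposition \ref{prop:direct}.

\begin{proposition}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every convex $w$-universal set is a bounded isotonic class.
\item All $w$-universal sets are bounded isotonic classes if and only if the sums $w(A)=\sum_{i\in A}w_i$, $A\subseteq\{1,\dots,n\}$, are distinct.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\nu$ be an outer normal vector of $G$ at $g$. Then $g$ is the unique weighted least squares fit to $y_i=g_i+\nu_i/w_i$, so it is also optimal for $\mathrm dH=e^\eta\diff\eta$. By the first-order condition, $(e^{g_i}\nu_i)_i$ is again an outer normal at $g$. This invariance passes to coordinate projections, and it is all we use. We may therefore delete the coordinates that are constant on $G$, and keep only one from each group of coordinates that agree on $G$. The resulting set is still closed and convex, and there is nothing to prove if no coordinate remains.

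Let $K=K(G)$. If a boundary point $g$ of $G$ has distinct coordinates, then iterating $\nu\mapsto(e^{g_i}\nu_i)_i$ and normalizing gives in the limit an outer normal parallel to a coordinate axis. Hence $g_i\in\{a_i,b_i\}$ for some $i$. It follows that $\partial G\cap\operatorname{int}K$ is contained in the union of the hyperplanes $\{g_i=g_j\}$, $i\ne j$.

By convexity and our reduction, $G$ contains a point $p$ with distinct coordinates and $a_i<p_i<b_i$ for all $i$. Then $p\in\operatorname{int}K$, and so $p\in\operatorname{int}G$. If $G\ne K$, choose $q$ in the nonempty open set $(\operatorname{int}K)\setminus G$ such that no point of the segment $[p,q]$ lies on two of the hyperplanes. The segment leaves $G$ at a point $r\in\operatorname{int}K$, which lies on exactly one of them. This hyperplane cuts a small ball around $r$ into two open halves. The half facing $p$ meets $G$ but not $\partial G$, so it is contained in $G$. Any supporting hyperplane of $G$ at $r$ is therefore this hyperplane. It then also supports $K$, contradicting $r\in\operatorname{int}K$.

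(b) Suppose that the sums are distinct, and let $g,g'$ be weighted least squares fits to $y$ in a $w$-universal set $G$. For $0<\varepsilon<1$, the point $g$ is the unique such fit to $y+\varepsilon(g-y)$, and is thus optimal there for all $H$. Letting $\varepsilon\downarrow0$ shows that $g$ is optimal at $y$ for all $H$. The same holds for $g'$. Consequently, the function
\[
\eta\mapsto\sum_iw_i\bigl(\one\{\eta\le g_i\}-\one\{\eta\le g'_i\}\bigr)(\eta-y_i)
\]
integrates to zero for every $H$, and so vanishes Lebesgue almost everywhere. If $g\ne g'$, there is an open interval on which the sets $A=\{i:g_i\ge\eta\}$ and $B=\{i:g'_i\ge\eta\}$ are constant and different. There the function has slope $w(A)-w(B)\ne0$, a contradiction. By the Bunt--Motzkin theorem \citep{Motzkin1935}, a subset of a Euclidean space is convex if every point of the space has a unique nearest point in it. Hence (a) applies.

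If the sums are not distinct, there are disjoint nonempty sets $A,B$ with $w(A)=w(B)$. The risk of $\one_A$ minus that of $\one_B$ is
\[
H([0,1])\Bigl(\sum_{i\in B}w_iy_i-\sum_{i\in A}w_iy_i\Bigr).
\]
Its sign does not depend on $H$, so the nonconvex set $\{\one_A,\one_B\}$ is $w$-universal.
\end{proof}

\subsection{Multivariate means}

For responses in $\R^d$, the Bregman losses are $\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)$, where $\phi\colon\R^d\to\R$ is convex and differentiable. Theorem \ref{thm:main} implies that inequality constraints are compatible with simultaneous optimality only for $d=1$.

\begin{proposition}
Let $d\ge2$. A nonempty class $G\subseteq(\R^d)^n$ contains, for every data set, a common minimizer for all Bregman losses if and only if it is defined by equations of the form $g_i=g_j$ and $g_i=c_i$, with $c_i\in\R^d$.
\end{proposition}
\begin{proof}
For a class of this form, take the mean of the data on each block of equal coordinates whose value is not prescribed.

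For the converse, delete the indices $i$ for which $G_i=\{g_i:g\in G\}$ is a single point. We claim that $G_i=\R^d$ for the others. Let $y\notin G_i$, and let $x\in G_i$ be optimal for the single observation $(i,y)$. The functions $\phi(v)=(\theta\cdot v)^2$ give $|\theta\cdot(x-y)|\le|\theta\cdot(x'-y)|$ for all $\theta\in\R^d$ and $x'\in G_i$. Thus $G_i$ lies on the line through $x$ and $y$. Repeating the argument with a point $y$ off this line shows that $G_i$ is a single point, a contradiction.

For $\theta\ne0$, consider the class $\theta\cdot G\subseteq\R^n$, where the scalar product is taken for each index. The functions $\phi(v)=(\theta\cdot v)^2$ and $\phi(v)=e^{\theta\cdot v}$ show that it satisfies (b) of Theorem \ref{thm:main} for the mean. By the claim it has no finite bounds, so it is the cone of all increasing vectors for a preorder. There are finitely many such cones. One of them, $K$, therefore occurs for a set of $\theta$ that is dense in some open ball.

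Let $\hat g(y)$ be a common minimizer for $y\in(\R^d)^n$ with unit weights, and let $\Pi$ be the Euclidean projection onto $K$. By continuity,
\[
\theta\cdot\hat g(y)=\Pi(\theta\cdot y)
\]
for all $\theta$ in the ball. Apply this to linearly independent $\theta_1,\theta_2$ in the ball and to their midpoint. Since $\theta_1\cdot y$ and $\theta_2\cdot y$ can be any two vectors in $\R^n$, the continuous map $\Pi$ preserves midpoints, and so is linear. Thus $K=-K$, which means that $K$ consists of the vectors that are constant on the blocks of a partition. It follows that $\hat g(y)$ is the blockwise average of $y$. Finally, $\hat g(g)=g$ for all $g\in G$, so $G$ is the range of $\hat g$.
\end{proof}

\end{document}
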